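# Equivariant iterated Eisenstein integrals and zeta generators for congruence subgroups of arbitrary level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Claasen, Doroudiani, Duhr, Kleinschmidt, Lippert, Schlotterer and Sohnle recently proposed a generating series of equivariant iterated Eisenstein integrals for $\Gamma(2)$. Its equivariance rests on a conjectural factorisation of the $S$-cocycle in terms of zeta generators and was tested through degree 10. We prove the conjecture in all degrees and extend it to every level $N$. We construct the zeta generators in closed form by gluing $N$ copies of their genus-0 counterparts, and prove that they normalise the algebra of Eisenstein derivations and split into arithmetic and geometric parts. This gives equivariant iterated Eisenstein integrals of any depth for every congruence subgroup. We also prove that, after inverting $2\pi i$, every cyclotomic multiple zeta value of level $N$ is a linear combination of multiple modular values of Eisenstein series for $\Gamma(N)$.

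## 1 Introduction

Iterated integrals of Eisenstein series are shared by genus-1 string amplitudes, elliptic Feynman integrals and the theory of periods. They are not modular, since a modular transformation multiplies their generating series by a constant cocycle. For $\mathrm{SL}_2(\mathbb Z)$, Brown cancelled this cocycle using complex conjugate integrals and single-valued multiple zeta values (MZVs) [3, 4]. The result was written in terms of zeta generators in [5], building on [6–8]. A factorised form of the level-1 $S$-cocycle appears in [3, 9].

Less is known for congruence subgroups. Single integrals were treated in [10, 11], and matrix examples of higher depth for $\Gamma(2)$ and $\Gamma_1(6)$ are reported in [2]. Claasen et al. [1] proposed a generating series for $\Gamma(2)$ at all depths. They assumed that suitable zeta generators exist, computed their expansions from necessary conditions for equivariance, and tested the outcome through degree 10. They left open the factorisation conjecture behind their proposal, a definition of the zeta generators from first principles, and all levels $N\geq3$.

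This paper settles these three problems. We use the flat connection of Calaque and Gonzalez [12] on an elliptic curve with its $N$-torsion points removed. At the cusp, the curve degenerates to a ring of $N$ spheres, each carrying a cyclotomic Knizhnik–Zamolodchikov connection [13]. We glue the motivic Galois action of Deligne and Goncharov [15] along this ring and compare it with the modular monodromy.

Several ingredients have precedents. Gluing Galois actions along a degenerate curve goes back to Ihara and Nakamura [17]. At level 1, the lift from genus 0 to genus 1 and the Zariski closure of the monodromy were obtained by Enriquez [6], and the splitting of zeta generators by Hain and Matsumoto [7]. Hopper [14] constructed a motivic action for the Tate curve with a *cyclic* subgroup of order $N$ removed, and computed it in depth one. Here all $N^2$ torsion points are removed, so that $S$ acts, and the interplay with the Eisenstein derivations is controlled to all orders.

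### 1.1 Overview of main results

The following results hold for every $N\geq1$. They are stated precisely in section 2.5.

- Equation (4.3) defines level-$N$ zeta generators through their action on a full set of Lie-algebra generators. They have all the structural properties assumed in [1] (Theorem 1).
- The cocycle of every $\gamma\in \mathrm{SL}_2(\mathbb Z)$ factorises through the series in zeta generators (Theorem 2). The case $N=2$, $\gamma=S$ is the conjecture in section 2.5.3 of [1], including its items (i)–(iii).
- The series (2.14) is equivariant under $\mathrm{SL}_2(\mathbb Z)$. It has a normalisation that does not depend on an $f$-alphabet (Theorem 3).
- The coefficients of the $S$-cocycle generate all cyclotomic MZVs of level $N$ (Theorem 4). For $N=1$, the expression of MZVs through iterated Eisenstein integrals is due to Saad [18].

Section 6 extends the construction to arbitrary congruence subgroups. Appendix A matches our conventions with the level-2 $f$-alphabet, and appendix B derives the flatness condition.

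## 2 Review of iterated Eisenstein integrals and main construction

### 2.1 Eisenstein series for $\Gamma(N)$

Let $\mathcal T=(\frac1N\mathbb Z/\mathbb Z)^2$. A row vector $\alpha=(u,v)\in\mathcal T$ labels the torsion point $\omega_\alpha=u\tau+v$. We write $q=e^{2\pi i\tau}$, $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in \mathrm{SL}_2(\mathbb Z)$ and $j_\gamma=C\tau+D$. As usual, $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

We regard the Kronecker function as a Laurent series in $\eta$. For $|\mathrm{Im}\,z|<\mathrm{Im}\,\tau$ it is

$$F(z,\eta,\tau)=\pi\cot\pi z+\pi\cot\pi\eta+4\pi\sum_{m,n\geq1}\sin\big(2\pi(mz+n\eta)\big)\,q^{mn}.\tag{2.1}$$

Put $F_\alpha(z,\eta,\tau)=e^{-2\pi iu\eta}F(z-\omega_\alpha,\eta,\tau)$. By the standard properties of $F$ [19], this depends only on the class $\alpha\in\mathcal T$ and satisfies

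$$\begin{gathered}2\pi i\,\partial_\tau F_\alpha=\partial_z\partial_\eta F_\alpha,\qquad F_\alpha(z+\omega_\beta,\eta,\tau)=e^{-2\pi iu_\beta\eta}F_{\alpha-\beta}(z,\eta,\tau),\\ F_\alpha(z/j_\gamma,\eta,\gamma\tau)=j_\gamma\,e^{2\pi iCz\eta}F_{\alpha\gamma}(z,j_\gamma\eta,\tau).\end{gathered}\tag{2.2}$$

For $k\geq2$, let $f^{(k)}_\alpha(\tau)=(-1)^kf^{(k)}_{-\alpha}(\tau)$ be the coefficient of $\eta^{k-1}$ in $F_{-\alpha}$ at $z=0$. Apart from the quasi-modular $f_0^{(2)}=-\mathrm G_2$, these functions span the Eisenstein space $\mathcal E_k(\Gamma(N))$ and obey

$$f^{(k)}_\alpha(\gamma\tau)=j_\gamma^k f^{(k)}_{\alpha\gamma}(\tau),\qquad f^{(k)}_\alpha=\frac{(2\pi i)^k}{k!}B_k(\{u\})+O(q^{1/N}).\tag{2.3}$$

Here $B_k$ is the Bernoulli polynomial and $\{u\}$ is the fractional part. A prime on a sum omits the term $(k,\alpha)=(2,0)$.

### 2.2 The derivation algebra

Let $\mathfrak p$ be the completed complex Lie algebra with generators $a,b,t_\alpha$ ($\alpha\in\mathcal T$) and the relation $[b,a]=\sum_\alpha t_\alpha$. The generators have $(a,b)$-degrees $(1,0)$, $(0,1)$ and $(1,1)$, and *degree* means the sum of the two. We set

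$$x=\mathrm{ad}_b,\qquad t_{k|\alpha}=x^{k-2}t_\alpha .$$

The algebra $\mathfrak p$ is free on $a$, $b$ and the $t_\alpha$ with $\alpha\neq0$. Hence $x$ is injective in positive $a$-degree. By Lazard elimination, the part of positive $a$-degree is free on $a$ and all the $t_{k|\alpha}$.

The derivations $\epsilon_0:b\mapsto a$ and $\epsilon_0^\vee:a\mapsto b$ kill all other generators and generate an action of $\mathrm{SL}_2$. Each $g\in \mathrm{GL}_2(\mathbb Z/N)$ acts by $\theta_g:t_\alpha\mapsto t_{\alpha g}$, fixing $a$ and $b$. This gives a reductive group of automorphisms

$$L=\mathrm{SL}_2\times \mathrm{SL}_2(\mathbb Z/N).$$

Following [12, 13] up to normalisation, define for $k\geq2$

$$\begin{gathered}\delta_{k|\alpha}(b)=0,\qquad \delta_{k|\alpha}(t_\beta)=\tfrac12\big[t_{k|\beta-\alpha}+(-1)^kt_{k|\beta+\alpha},\,t_\beta\big],\\ \delta_{k|\alpha}(a)=\tfrac12\sum_{\beta}\sum_{i+j=k-3}(-1)^j[t_{i+2|\beta-\alpha},t_{j+2|\beta}],\\ \epsilon_{k|\alpha}=\delta_{k|\alpha}-\tfrac12\,\mathrm{ad}\big(t_{k|-\alpha}+(-1)^kt_{k|\alpha}\big).\end{gathered}\tag{2.4}$$

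The sum in $[b,\delta_{k|\alpha}(a)]$ telescopes to $\sum_\beta\delta_{k|\alpha}(t_\beta)$, so these are derivations of $\mathfrak p$.

The derivation $\epsilon_{k|\alpha}$ kills $t_0$, has bidegree $(1,k-1)$ and commutes with $\epsilon_0^\vee$. The $\epsilon^{(j)}_{k|\alpha}=\mathrm{ad}_{\epsilon_0}^j\epsilon_{k|\alpha}$ therefore span a copy of the $(k-1)$-dimensional irreducible representation $V_{k-2}$, unless they all vanish. Moreover $\theta_g\epsilon_{k|\alpha}\theta_g^{-1}=\epsilon_{k|\alpha g}$.

Let $W_k$ be the span of the values of

$$E_k(\tau)={\sum_\alpha}' f^{(k)}_\alpha(\tau)\,\epsilon_{k|\alpha}.$$

Let $\mathfrak u$ be the completed Lie algebra generated by all $\mathrm{ad}_{\epsilon_0}^jW_k$, and put $\mathcal U=\exp\mathfrak u$. For $N=2$, the $\epsilon_{k|\alpha}$ are the "democratic" derivations of [1], and $\mathfrak u$ is the algebra of that name there.

An Eisenstein series vanishes if its constant terms at all cusps do. By (2.3), $W_k$ is therefore spanned by the elements $\sum'_\alpha B_k(\{uA+vC\})\,\epsilon_{k|\alpha}$, where $(A,C)$ runs over the vectors of order $N$ in $(\mathbb Z/N)^2$. So $\mathfrak u$ is bigraded, defined over $\mathbb Q$, and stable under $\mathrm{SL}_2$ and $\mathrm{GL}_2(\mathbb Z/N)$.

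We regard all generating series as operators on $\mathfrak p$. Their *coefficients* are their matrix coefficients in a rational homogeneous basis. Let $\mathrm{Aut}^0$ be the pro-algebraic group of automorphisms that fix $t_0$ and preserve the filtration by degree. Its subgroup $\mathcal C=\exp(\mathbb C\,\mathrm{ad}_{t_0})$ is central. We have $\mathcal C\cap\mathcal U=1$, because $W_2$ maps $b$ into the span of the $t_{3|\alpha}$ with $\alpha\neq0$.

### 2.3 Iterated Eisenstein integrals and their cocycles

The level-$N$ connection is

$$\mathbb A(\tau)=-\mathrm d\tau\sum_{k\geq2}\frac{k-1}{(2\pi i)^{k-1}}\;e^{-2\pi i\tau\,\mathrm{ad}_{\epsilon_0}}E_k(\tau).\tag{2.5}$$

Let $R_\gamma=\theta_\gamma U_\gamma\in L$, where $U_\gamma$ fixes the $t_\alpha$ and acts by

$$2\pi i\,a\mapsto 2\pi i\,Da+Cb,\qquad b\mapsto 2\pi i\,Ba+Ab.$$

The automorphism $M_\gamma=e^{2\pi i(\gamma\tau)\epsilon_0}R_\gamma^{-1}e^{-2\pi i\tau\epsilon_0}$ then acts by

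$$b\mapsto j_\gamma b,\qquad 2\pi i\,a\mapsto 2\pi i\,a/j_\gamma-Cb,\qquad t_{\alpha\gamma}\mapsto t_\alpha.\tag{2.6}$$

Since $\epsilon_{k|\alpha}$ commutes with $\epsilon_0^\vee$, we get $M_\gamma\epsilon_{k|\alpha\gamma}M_\gamma^{-1}=j_\gamma^{k-2}\epsilon_{k|\alpha}$. With (2.3), this gives $\gamma^*\mathbb A=R_\gamma^{-1}\mathbb AR_\gamma$.

Suppose a function equals a polynomial $P(\tau)$ up to exponentially small terms as $\tau\to i\infty$. Its *regularised limit* is $P(0)$. This operation is multiplicative and implements the tangential base point of [3].

The series $\mathbb I(\tau)\in\mathcal U$ of iterated Eisenstein integrals is the solution of $\mathrm d\mathbb I=-\mathbb I\mathbb A$ with regularised limit 1. It transforms with constant cocycles $\mathbb C_\gamma\in\mathcal U$:

$$\mathbb I(\gamma\tau)=\mathbb C_\gamma R_\gamma^{-1}\,\mathbb I(\tau)\,R_\gamma,\qquad \Phi_\gamma:=\mathbb C_\gamma R_\gamma^{-1}.\tag{2.7}$$

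The map $\gamma\mapsto\Phi_\gamma$ is a homomorphism to $\mathcal G=\mathcal U\rtimes L$. The coefficients of $\mathbb S=\mathbb C_S$ are $\mathbb Q[(2\pi i)^{\pm1}]$-linear combinations of *multiple modular values*. These are the regularised iterated integrals from $0$ to $i\infty$ of the forms $\tau^jf^{(k)}_\alpha\mathrm d\tau$ in (2.5).

By (2.3), $\mathbb I(\tau)$ equals $e^{2\pi i\tau\mathfrak N}e^{2\pi i\tau\epsilon_0}$ up to exponentially small terms, with $\mathfrak N$ as below. Since $\mathfrak N$ commutes with $\theta_T$, we find

$$\Phi_T=e^{2\pi i\mathfrak N}\theta_T^{-1},\qquad \mathfrak N=-\epsilon_0+{\sum_{k,\alpha}}'\,\frac{k-1}{k!}B_k(\{u\})\,\epsilon_{k|\alpha}.\tag{2.8}$$

To keep track of powers of $2\pi i$, let each field automorphism $s\in\mathrm{Aut}(\mathbb C)$ act semilinearly on $\mathfrak p$, fixing $b$, $2\pi i\,a$ and the $2\pi i\,t_\alpha$. We write $Y\mapsto{}^sY$ for this action and for the induced action on operators. An object fixed by every $s$ is called *Tate-rational*. Equivalently, its part of $a$-degree $n$ has coefficients in $(2\pi i)^n\mathbb Q$. Both $R_\gamma$ and $\Phi_T$ are Tate-rational, and every $s$ preserves $\mathcal U$ and $\mathcal C$.

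Write $\star$ for the action of complex conjugation in this sense. The transposition of [1] reverses products and multiplies a derivation of $a$-degree $n$ by $(-1)^{n+1}$. For group-like $Y$ it follows that

$$\overline{Y^T}=({}^\star Y)^{-1}.\tag{2.9}$$

### 2.4 Review of the genus-0 framework

Let $X=\mathbb P^1\setminus(\{0,\infty\}\cup\mu_N)$, with coordinate $w$. Let $\mathfrak f$ be the completed Lie algebra with a generator $e_p$ of weight 1 for each puncture $p$ and the relation $\sum_pe_p=0$. We let $\mathrm{Aut}(\mathbb C)$ act on $\mathfrak f$, and on other graded objects over $\mathbb Q$, as above with weight in place of $a$-degree.

The local coordinates $w$, $1/w$ and $1-w/\zeta$ define tangential base points at $0$, $\infty$ and $\zeta\in\mu_N$. For a path $\ell$ between such base points, let $\phi(\ell)\in\exp\mathfrak f$ be the regularised transport of

$$\mathrm d\Psi=\Omega\Psi,\qquad \Omega=e_0\frac{\mathrm dw}{w}+\sum_{\zeta\in\mu_N}e_\zeta\frac{\mathrm dw}{w-\zeta}.$$

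Paths are composed from right to left. The straight path from 0 to 1 gives the cyclotomic associator $Z_0$, whose coefficients are the cyclotomic MZVs of level $N$.

Let $\mathcal Z_N$ be their $\mathbb Q[(2\pi i)^{\pm1}]$-span. It is a ring stable under complex conjugation. It contains the coefficients of every $\phi(\ell)$, since every path is composed of small arcs and images of the straight path under $w\mapsto\zeta w^{\pm1}$.

We use three facts from sections 2 and 5 of Deligne and Goncharov [15].

**(M1)** The Galois group of mixed Tate motives over $\mathbb Z[\mu_N,1/N]$ is $U^{\rm mot}\rtimes\mathbb G_m$, where $U^{\rm mot}$ is pro-unipotent over $\mathbb Q$. Its Lie algebra $\mathfrak k$ is free on generators of positive weight, with finitely many in each weight. The additive characters of $U^{\rm mot}$ of weight $n$ form $\mathrm{Ext}^1(\mathbb Q(0),\mathbb Q(n))$.

**(M2)** The group $U^{\rm mot}$ acts on the de Rham fundamental groupoid of $X$, over $\mathbb Q$ and compatibly with the grading. Explicitly, $h\in U^{\rm mot}$ determines elements $G_p\in\exp\mathfrak f$ with $G_1=1$, and an automorphism $h_1:e_p\mapsto G_pe_pG_p^{-1}$ of $\mathfrak f$. It acts on a de Rham path $Y\in\exp\mathfrak f$ from $p$ to $p'$ by

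$$h\cdot Y=G_{p'}^{-1}\,h_1(Y)\,G_p.\tag{2.10}$$

The series $G_0$ has no term linear in $e_0$ or $e_1$. The action respects the symmetries $w\mapsto\zeta w^{\pm1}$, so $G_0=1$ implies $G_p=1$ for all $p$.

**(M3)** For $c\in(\mathbb Z/N)^\times$, let $\kappa_c$ send $e_\zeta$ to $e_{\zeta^c}$ and fix $e_0$. On paths between $0$, $1$ and $\infty$, the comparison isomorphisms for the complex embeddings of $\mathbb Q(\mu_N)$ are the maps $\kappa_c\phi$. Each embedding has a period point $m_c\in U^{\rm mot}(\mathbb C)$, for which $m_c^{-1}\cdot\kappa_c\phi$ is Tate-rational. If a rational character $\chi$ of weight $n$ has $\chi(m_c)\in(2\pi i)^n\mathbb Q$ for all $c$, then $\chi=0$. This last assertion is the injectivity of the Hodge realisation on $\mathrm{Ext}^1$, which rests on Borel's theorem [15, 2.14].

### 2.5 The main results for level $N$

**Theorem 1.** *Equation (4.3) defines a homomorphism $\xi\mapsto\hat\xi$ over $\mathbb Q$ from $\mathfrak k$ to the derivations of $\mathfrak p$. If $\xi$ has weight $n$, then $\sigma=\hat\xi$ has $a$-degree $n$ and kills $t_0$. Its $L$-invariant component $z$ has bidegree $(n,n)$, and*

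$$\sigma^{\rm g}:=\sigma-z\in\mathfrak u,\qquad[\sigma,\mathfrak u]\subset\mathfrak u,\qquad[\sigma,\mathfrak N]=0,\qquad\theta_T^{-1}\sigma\theta_T=\sigma.\tag{2.11}$$

Fix a period point $m=m_1$ and homogeneous free generators $\xi_i$ of $\mathfrak k$. This amounts to choosing an $f$-alphabet (see appendix A). The *zeta generators* are $\sigma_i=\hat\xi_i=z_i+\sigma_i^{\rm g}$. Expand $m^{-1}=\sum c_{i_1\ldots i_r}\xi_{i_1}\cdots\xi_{i_r}$ and put

$$\mathbb M(\sigma)=\sum c_{i_1\ldots i_r}\sigma_{i_1}\cdots\sigma_{i_r},\qquad\mathbb M^{\rm sv}(\sigma)=\overline{\mathbb M(\sigma)^T}\,\mathbb M(\sigma).\tag{2.12}$$

The series $\mathbb M(z)$ and $\mathbb M^{\rm sv}(z)$ are obtained by replacing each $\sigma_i$ with $z_i$.

**Theorem 2.** *For every $\gamma\in \mathrm{SL}_2(\mathbb Z)$ there is a Tate-rational $\mathbb X_\gamma\in\mathcal U$ such that*

$$\mathbb C_\gamma=\mathbb M(\sigma)^{-1}\,\mathbb X_\gamma\,U_\gamma^{-1}\theta_\gamma^{-1}\,\mathbb M(\sigma)\,\theta_\gamma U_\gamma.\tag{2.13}$$

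*For $N=2$ and any $f$-alphabet in the sense of [1], $\mathbb X_S$ has only even $a$- and $b$-degrees. Its part of $a$-degree $2n$ has coefficients in $\pi^{2n}\mathbb Q$.*

**Theorem 3.** *The series*

$$\mathbb I^{\rm eqv}(\tau)=\mathbb M^{\rm sv}(z)^{-1}\,\overline{\mathbb I(\tau)^T}\,\mathbb M^{\rm sv}(\sigma)\,\mathbb I(\tau)\tag{2.14}$$

*takes values in $\mathcal U$ and satisfies $\mathbb I^{\rm eqv}(\gamma\tau)=R_\gamma^{-1}\mathbb I^{\rm eqv}(\tau)R_\gamma$ for all $\gamma\in \mathrm{SL}_2(\mathbb Z)$. After left multiplication by a suitable $L$-invariant constant in $\mathcal U$, it is independent of the $f$-alphabet and all its constants lie in $\mathcal Z_N$.*

**Theorem 4.** *The coefficients of $\mathbb S$ generate $\mathcal Z_N$ as a $\mathbb Q[(2\pi i)^{\pm1}]$-algebra. In particular, every cyclotomic MZV of level $N$ is a $\mathbb Q[(2\pi i)^{\pm1}]$-linear combination of multiple modular values of Eisenstein series for $\Gamma(N)$.*

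## 3 Cocycles for level $N$ from flat connections

This section identifies $\Phi_\gamma$ with a topological monodromy. It then expresses the holonomy at the cusp through the genus-0 transport $\phi$.

### 3.1 The holonomy and its modular properties

With $\eta=x/2\pi i$, the connection of [12] is built from

$$\begin{gathered}K(z,\tau)=2\pi i\,a+\sum_\alpha\Big(F_\alpha-\frac1\eta\Big)t_\alpha,\qquad \Delta(z,\tau)=\frac1{2\pi i}\sum_\alpha\partial_\eta\Big(F_\alpha-\frac1\eta\Big)t_\alpha,\\ \mathbb L(\tau)=2\pi i\,\epsilon_0-\sum_{k,\alpha}\frac{k-1}{(2\pi i)^{k-1}}f^{(k)}_\alpha\,\delta_{k|\alpha}.\end{gathered}$$

At $z=0$, the function $K$ has a simple pole with residue $t_0$, and $\Delta$ is regular. By (2.4),

$$\mathbb D:=\mathbb L+\mathrm{ad}_{\Delta(0)}=2\pi i\,\epsilon_0-\sum_k\frac{k-1}{(2\pi i)^{k-1}}E_k-\frac{\mathrm G_2}{2\pi i}\,\mathrm{ad}_{t_0},\qquad\mathbb D\,t_0=0.\tag{3.1}$$

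For $\beta=(u,v)\in(\frac1N\mathbb Z)^2$, let $g_\beta$ be the substitution $t_\alpha\mapsto t_{\alpha+\beta}$ followed by $e^{-ux}$. Appendix B proves

$$K(z+\omega_\beta)=g_\beta K(z),\qquad\Delta(z+\omega_\beta)+uK(z+\omega_\beta)=g_\beta\Delta(z)+e^{-ub}\,\mathbb L(e^{ub}),\tag{3.2}$$

$$\partial_\tau K=\partial_z\Delta,\qquad\mathbb LK+[\Delta,K]=0.\tag{3.3}$$

Let $\pi_1$ be the fundamental group of $\mathbb C/(\mathbb Z+\tau\mathbb Z)$ minus its $N$-torsion. We base it at the tangential point defined by the coordinate $-2\pi iz$, and identify these groups for all $\tau$ by continuity.

Let $\Psi=(1+O(z))(-2\pi iz)^{t_0}$ solve $\partial_z\Psi=K\Psi$. A loop $\ell$ lifts to a path from $0$ to a lattice point $\lambda=\lambda_1\tau+\lambda_2$. Continue $\Psi$ along this path and put

$$\Theta_\tau(\ell)=\Psi(z)^{-1}e^{\lambda_1b}\,\Psi(z+\lambda).$$

By (3.2), this is independent of $z$ and defines a homomorphism $\pi_1\to\exp\mathfrak p$.

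**Proposition 5.** *The regularised limit $\Theta$ of $\Theta_\tau$ exists. For each $\gamma\in \mathrm{SL}_2(\mathbb Z)$ there are $\gamma_*\in\mathrm{Aut}(\pi_1)$ and $c_\gamma\in\mathcal C$ with*

$$\Theta\circ\gamma_*=c_\gamma\,\Phi_\gamma\circ\Theta.\tag{3.4}$$

*Proof.* By (3.3), $Y=\partial_\tau\Psi-\mathbb L\Psi-\Delta\Psi$ solves $\partial_zY=KY$. By (3.1), each coefficient of $Y+\Psi\Delta(0)$ is $O(z\log^nz)$ for some $n$ as $z\to0$. Hence $Y=-\Psi\Delta(0)$, that is,

$$\partial_\tau\Psi=\mathbb L\Psi+\Delta(z)\Psi-\Psi\Delta(0).$$

By (3.2), $e^{\lambda_1b}\Psi(z+\lambda)$ obeys the same equation. Therefore $\partial_\tau\Theta_\tau=\mathbb D\Theta_\tau$. Comparing (3.1) with (2.5) gives

$$\Theta_\tau=c(\tau)\,e^{2\pi i\tau\epsilon_0}\,\mathbb I(\tau)^{-1}\circ\Theta,\tag{3.5}$$

where $\Theta$ is constant and $c(\tau)\in\mathcal C$ has regularised limit 1. This proves the first claim.

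Next, (2.2) and (2.6) give $j_\gamma^{-1}K(z/j_\gamma,\gamma\tau)=Cb+e^{Czx}M_\gamma K(z,\tau)$. For a fixed branch of $\log j_\gamma$, it follows that

$$\Psi(z/j_\gamma,\gamma\tau)=e^{Czb}\,M_\gamma\big(\Psi(z,\tau)\big)\,j_\gamma^{-t_0}.$$

Let $\gamma_*$ be induced by $z\mapsto z/j_\gamma$, with the base point moved back using this branch. If $\lambda/j_\gamma=\lambda_1'\,\gamma\tau+\lambda_2'$, then $\lambda_1'+C\lambda=j_\gamma\lambda_1$. Since $M_\gamma b=j_\gamma b$, we obtain

$$\Theta_{\gamma\tau}(\gamma_*\ell)=j_\gamma^{t_0}\,M_\gamma\big(\Theta_\tau(\ell)\big)\,j_\gamma^{-t_0}.$$

Insert (3.5) on both sides. Modulo $\mathcal C$, this gives $\Theta\circ\gamma_*=\mathbb I(\gamma\tau)R_\gamma^{-1}\mathbb I(\tau)^{-1}\circ\Theta=\Phi_\gamma\circ\Theta$. ∎

### 3.2 Degeneration to a ring of $N$ spheres

Define $\iota:\mathfrak f\to\mathfrak p$ by

$$\iota(e_\zeta)=t_{(0,v)}\quad(\zeta=e^{2\pi iv}),\qquad\iota(e_0)=a+\sum_\alpha\Big(\frac{e^{-ux}}{e^x-1}-\frac1x\Big)t_\alpha,$$

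using representatives $-1<u\leq0$ (compare [13]). This map is rational and sends weight to $a$-degree. It is injective, because its leading terms $a$ and $t_{(0,v)}$ generate a free Lie algebra.

For $r\in\mathbb Z$, put $Y^{(r)}=g_{(r/N,0)}\,\iota(Y)$. Using $xa=\sum_\alpha t_\alpha$, we find

$$e_\zeta^{(r)}=e^{-rx/N}t_{(r/N,v)},\qquad(e^x-1)\,e_0^{(r)}=\sum_{r-N<r'\leq r}\ \sum_\zeta e_\zeta^{(r')}.\tag{3.6}$$

Subtracting the second equation for consecutive $r$ and cancelling $e^x-1$ gives the first of the gluing relations

$$e_0^{(r)}+e_\infty^{(r+1)}=0,\qquad Y^{(r+N)}=e^{-b}\,Y^{(r)}e^{b}.\tag{3.7}$$

These relations *present* $\mathfrak p$ in terms of $b$ and copies of $\mathfrak f$ indexed by $r\in\mathbb Z$. Indeed, eliminating generators leaves $b$, $e_0^{(0)}$ and the $e_\zeta^{(r)}$ with $-N<r\leq0$, subject only to the second equation of (3.6) at $r=0$. The invertible change of variables to $b,a,t_\alpha$ turns this equation into $\frac{e^x-1}{x}\big([b,a]-\sum_\alpha t_\alpha\big)=0$.

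Take $\tau\in i\mathbb R$ and cut the cylinder $\mathbb C/\mathbb Z$ along the circles $\mathrm{Im}\,z=(r+\frac12)\,\mathrm{Im}\,\tau/N$. The coordinate $w=e^{2\pi iz}q^{-r/N}$ identifies the $r$-th punctured strip with $X$ minus small discs around $0$ and $\infty$.

For each $\ell\in\pi_1$, fix a decomposition $\ell_n\cdots\ell_1$ of its lift into paths $\ell_i$ in the strips $r_i$. It starts at the base point 1 with $r_1=0$ and ends at the base point 1 with $r_n=\lambda_1N$. Each crossing joins the base point $0$ of a strip $r$ to the base point $\infty$ of the strip $r+1$, in either direction. For any assignment $\psi$ of elements of $\exp\mathfrak f$ to paths in $X$, put

$$\Theta[\psi](\ell)=e^{\lambda_1b}\,\psi(\ell_n)^{(r_n)}\cdots\psi(\ell_1)^{(r_1)}.\tag{3.8}$$

**Proposition 6.** *We have $\Theta=\Theta[\phi]$. A continuous endomorphism of $\mathfrak p$ is determined by its composition with $\Theta$.*

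*Proof.* In the strip $r=0$, equation (2.1) gives

$$F_\alpha=2\pi i\Big(\frac{e^{-ux}}{e^x-1}+\delta_{u,0}\,\frac{w}{w-e^{2\pi iv}}\Big)+O(|q|^{1/2N}),\qquad-1<u\leq0.$$

At each order in $x$, the error is holomorphic and uniform in the strip. By (3.2), it follows that $K\,\mathrm dz=\Omega^{(r)}+O(|q|^{1/2N})\,\mathrm dz$ in the $r$-th strip. The paths have length $O(|\tau|)$, so the error contributes exponentially small terms to each iterated integral.

At a crossing, the local coordinates of the two adjacent base points both equal $q^{1/2N}$. Up to exponentially small terms, an upward crossing therefore inserts the factor

$$(q^{1/2N})^{-e_\infty^{(r+1)}}(q^{1/2N})^{e_0^{(r)}}=\exp\big(2\pi i\tau\,e_0^{(r)}/N\big)$$

between the regularised transports. A downward crossing inserts its inverse. These factors have regularised limit 1, which proves $\Theta=\Theta[\phi]$.

Modulo commutators, $\log\Theta$ sends the small loops around punctures to the $2\pi i\,t_\alpha$ and a horizontal cycle to $2\pi i\,e_0^{(0)}$. It sends a vertical cycle to $b$ plus terms of positive $a$-degree. These elements span the abelianisation of $\mathfrak p$, so they generate $\mathfrak p$ topologically. ∎

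### 3.3 Zariski density of the cocycles

**Proposition 7.** *The $\Phi_\gamma$ are Zariski dense in $\mathcal G=\mathcal U\rtimes L$.*

*Proof.* Truncate at an arbitrary degree, and let $\mathcal G'$ be the closure of the image of $\Gamma(N)$. Since $\mathrm{SL}_2(\mathbb Z)$ surjects onto $\mathrm{SL}_2(\mathbb Z/N)$, it suffices to show that $\mathcal G'=\mathcal U\rtimes \mathrm{SL}_2$.

The group $\mathcal G'$ surjects onto $\mathrm{SL}_2$. Hence the image of $\mathcal G'\cap\mathcal U$ in $\mathfrak u/[\mathfrak u,\mathfrak u]$ is an $\mathrm{SL}_2$-submodule. If it is the whole space, we are done.

Otherwise, note that $\mathfrak u/[\mathfrak u,\mathfrak u]$ is a quotient of $\bigoplus_kW_k\otimes V_{k-2}$. The submodule is then killed by a projection $\nu\otimes\mathrm{id}$ onto some $V_{k-2}$, with $0\neq\nu\in W_k^*$. So the image of $\mathcal G'$ in $V_{k-2}\rtimes \mathrm{SL}_2$ is the graph of an algebraic cocycle of $\mathrm{SL}_2$, and such a cocycle is a coboundary.

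On $\Gamma(N)$, however, this cocycle is a non-zero multiple of the period cocycle of the modular form $\nu(E_k)\neq0$. This contradicts the injectivity of the Eichler–Shimura map $\mathcal M_k(\Gamma(N))\to H^1(\Gamma(N),V_{k-2})$. ∎

## 4 Zeta generators and equivariant iterated Eisenstein integrals for level $N$

### 4.1 Gluing the genus-0 action

Let $h\in U^{\rm mot}$, with $G_p$ and $h_1$ as in (M2). Define $P_r\in\exp\mathfrak p$ for $r\in\mathbb Z$ by

$$P_0=1,\qquad P_r\,G_0^{(r)}=P_{r+1}\,G_\infty^{(r+1)}.\tag{4.1}$$

**Proposition 8.** *There is a unique $\hat h\in\mathrm{Aut}^0$ such that*

$$\hat h(Y^{(r)})=P_r\,h_1(Y)^{(r)}P_r^{-1},\qquad\hat h(e^{-b})=P_N\,e^{-b}.\tag{4.2}$$

*It satisfies $\Theta[h\cdot\psi]=\hat h\circ\Theta[\psi]$ for every $\psi$. The map $h\mapsto\hat h$ is a homomorphism of pro-algebraic groups over $\mathbb Q$ that sends weight to $a$-degree.*

*Proof.* We check that (4.2) respects the presentation (3.7). The images of $e_0^{(r)}$ and $e_\infty^{(r+1)}$ are their conjugates by the two equal sides of (4.1), so the first relation is preserved. The second is preserved because $P_{r+N}=P_Ne^{-b}P_re^b$. This identity holds because both sides solve the same recursion and agree at $r=0$.

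Thus $\hat h$ is an endomorphism. It fixes $t_0$ and sends each $t_\alpha$ to a conjugate, so it preserves the degree filtration. The identity for $P_{r+N}$ also gives $\hat h(e^{\lambda_1b})\,P_{\lambda_1N}=e^{\lambda_1b}$ for all $\lambda_1\in\mathbb Z$.

Now apply $\hat h$ to (3.8). The leftmost factors combine to $e^{\lambda_1b}$. An upward crossing acquires the factor

$$P_{r+1}^{-1}P_r=G_\infty^{(r+1)}\big(G_0^{(r)}\big)^{-1},$$

and a downward crossing acquires its inverse. These are exactly the factors produced by (2.10). Hence $\hat h\circ\Theta[\psi]=\Theta[h\cdot\psi]$.

It follows that $\hat h\hat h'\circ\Theta=\widehat{hh'}\circ\Theta$. Proposition 6 then gives the group law and the invertibility of $\hat h$. Finally, in each degree the formulas are polynomial over $\mathbb Q$ in the coefficients of the $G_p$, and they respect the gradings. ∎

For $\xi\in\mathfrak k$, define $Q_p\in\mathfrak f$ by $G_p(e^{\varepsilon\xi})=1-\varepsilon Q_p+O(\varepsilon^2)$. Differentiating (4.2) gives the closed form of $\sigma=\hat\xi$:

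$$\boxed{\ \sigma(e_p^{(r)})=\big[e_p^{(r)},\,H_r+Q_p^{(r)}\big],\qquad\sigma(b)=\frac{x}{1-e^{-x}}\,H_N,\qquad H_r=\sum_{i=0}^{r-1}\big(Q_0^{(i)}-Q_\infty^{(i+1)}\big)\ }\tag{4.3}$$

Here $0\leq r\leq N$. By (3.6) and the definition of $\iota$, this determines $\sigma$ on $a$, $b$ and all $t_\alpha$. For $N=2$, the equations with $r=0$ are the brackets proposed in appendix E.3 of [1]. The others supply the information that was missing there.

### 4.2 Arithmetic and geometric parts

Let $\mathcal G_T$ be the group generated by $\theta_T$ and $\exp(\mathbb C\mathfrak N)$. By (2.8), it is the Zariski closure of the powers of $\Phi_T$. Let $\mathcal H\subset\mathrm{Aut}^0$ be the closed subgroup of those $y$ that satisfy

$$ygy^{-1}\in\mathcal C\,\mathcal U\,g\quad\text{for all }g\in\mathcal G,\qquad ygy^{-1}\in\mathcal C\,g\quad\text{for all }g\in\mathcal G_T.\tag{4.4}$$

The following proposition is the central step.

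**Proposition 9.** *We have $\hat h\in\mathcal H$ for every $h\in U^{\rm mot}$.*

*Proof.* The groups $\mathcal C$, $\mathcal U$, $\mathcal G$ and $\mathcal G_T$ are defined over $\mathbb Q$ and stable under rescaling by $a$-degree. So the preimage $U'\subset U^{\rm mot}$ of $\mathcal H$ is a closed $\mathbb Q$-subgroup with graded Lie algebra. We first show that it contains

$$h_{c,s}={}^sm_c\,m_c^{-1}\qquad\text{for all }c\in(\mathbb Z/N)^\times,\ s\in\mathrm{Aut}(\mathbb C).$$

*The case $c=1$.* By (M3), ${}^s\phi=h_{1,s}\cdot\phi$. Formula (3.8) commutes with $s$, so ${}^s\Theta=y\circ\Theta$ with $y=\hat h_{1,s}$. Apply $s$ to (3.4). The automorphism $\gamma_*$ of the discrete group $\pi_1$ is unaffected, so

$$y\,c_\gamma\Phi_\gamma\circ\Theta={}^sc_\gamma\,{}^s\Phi_\gamma\,y\circ\Theta.$$

By Proposition 6, $y\Phi_\gamma y^{-1}\in\mathcal C\,{}^s\Phi_\gamma$. Now ${}^s\Phi_\gamma={}^s\mathbb C_\gamma R_\gamma^{-1}\in\mathcal U\Phi_\gamma$, and ${}^s\Phi_T=\Phi_T$. Thus the first condition of (4.4) holds for all $g=\Phi_\gamma$, and the second holds for all powers of $\Phi_T$. Both conditions are closed in $g$, so Proposition 7 gives $y\in\mathcal H$.

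*General $c$.* Let $\kappa$ be the automorphism $t_{(u,v)}\mapsto t_{(u,cv)}$ of $\mathfrak p$. Then $\Theta[\kappa_c\phi]=\kappa\circ\Theta$. Applying $s$ to this equation gives $\hat h_{c,s}=\kappa\,\hat h_{1,s}\,\kappa^{-1}$. By section 2.2, $\kappa$ normalises $\mathcal U$ and $L$. It also commutes with $\mathfrak N$ and normalises the group generated by $\theta_T$. Hence it normalises $\mathcal H$, and $h_{c,s}\in U'$.

Suppose now that $U'\neq U^{\rm mot}$. Its Lie algebra is then a proper graded subalgebra of $\mathfrak k$, so it does not surject onto $\mathfrak k/[\mathfrak k,\mathfrak k]$. Some rational character $\chi\neq0$ of weight $n$ therefore vanishes on $U'$. The equations $\chi(h_{c,s})=0$ say that $\chi(m_c)/(2\pi i)^n$ is fixed by $\mathrm{Aut}(\mathbb C)$. It is thus rational for every $c$, contradicting (M3). ∎

*Proof of Theorem 1.* Proposition 8 gives the homomorphism, the $a$-degree and $\sigma(t_0)=0$. Put $\mathfrak u'=\mathfrak u\oplus\mathbb C\,\mathrm{ad}_{t_0}$. Differentiating the first condition of (4.4) gives

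$$\sigma-g\sigma g^{-1}\in\mathfrak u'\qquad\text{for all }g\in\mathcal G.\tag{4.5}$$

In each degree, the derivations of $\mathfrak p$ form a finite-dimensional semisimple $L$-module. Taking $g\in L$ in (4.5) shows that the class of $\sigma$ modulo $\mathfrak u'$ is invariant. Hence its non-invariant part $\sigma-z$ lies in $\mathfrak u'$. Since $\mathrm{ad}_{t_0}$ is invariant, $\sigma-z$ lies in $\mathfrak u$.

Projection onto invariants preserves bidegrees, and an $\mathrm{SL}_2$-invariant has equal $a$- and $b$-degree. So $z$ has bidegree $(n,n)$.

Taking $g\in\mathcal U$ in (4.5) gives $[\sigma,\mathfrak u]\subset\mathfrak u'$. These brackets have $a$-degree at least 2, so they lie in $\mathfrak u$.

By the second condition of (4.4), $[\sigma,\mathfrak N]$ and $\sigma-\theta_T\sigma\theta_T^{-1}$ are multiples of $\mathrm{ad}_{t_0}$. The first vanishes because its $a$-degree is at least 2. The second vanishes on averaging over the powers of $\theta_T$. ∎

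### 4.3 The factorised cocycles

*Proof of Theorem 2.* The assignments $\xi_i\mapsto\sigma_i$ and $\xi_i\mapsto z_i$ define two homomorphisms from the free Lie algebra $\mathfrak k$ to the normaliser of $\mathfrak u$. By Theorem 1 they agree modulo $\mathfrak u$. Hence

$$\mathbb M(\sigma)\in\mathbb M(z)\,\mathcal U,\tag{4.6}$$

where $\mathbb M(z)$ normalises $\mathcal U$ and commutes with $L$. It follows that

$$\mathbb X_\gamma:=\mathbb M(\sigma)\,\Phi_\gamma\,\mathbb M(\sigma)^{-1}R_\gamma$$

lies in $\mathcal U$, and (2.13) holds.

By definition $\mathbb M(\sigma)=\hat m^{-1}$. Proposition 8 and (M3) then show that

$$\Theta^0:=\mathbb M(\sigma)\circ\Theta=\Theta[m^{-1}\cdot\phi]\tag{4.7}$$

is Tate-rational. Equation (3.4) becomes $\Theta^0\circ\gamma_*=c_\gamma\mathbb X_\gamma R_\gamma^{-1}\circ\Theta^0$. This equation determines $c_\gamma\mathbb X_\gamma R_\gamma^{-1}$, which is therefore fixed by every $s$. Since $R_\gamma$ is Tate-rational and $\mathcal C\cap\mathcal U=1$, the element $\mathbb X_\gamma$ is Tate-rational.

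Now let $N=2$, and put $\mathbb J(\tau)=\mathbb M(\sigma)\mathbb I(\tau)$. Evaluating (2.7) at the fixed point $\tau=i$ of $S$ gives

$$\mathbb X_S=\mathbb J(i)\,R_S^{-1}\,\mathbb J(i)^{-1}R_S.$$

Only even $k$ occur in (2.5), so $\mathfrak u$ has only even degrees. By Theorem 1, so do the $\sigma_i$. The connection $\mathbb A$ is real on the imaginary axis, and $\mathbb M(\sigma)$ is real by appendix A. Hence $\mathbb J(i)$ is real and has only even degrees.

The complex conjugate of $R_S$ differs from $R_S$ by $-1\in \mathrm{SL}_2$, which commutes with operators of even degree. So $\mathbb X_S$ is real. A real Tate-rational operator has no part of odd $a$-degree. Since the total degree is even, the $b$-degree is even too. ∎

### 4.4 Equivariance and a canonical normalisation

*Proof of Theorem 3.* For any $N$, put $\mathbb J=\mathbb M(\sigma)\mathbb I$. Theorem 2 gives $\mathbb J(\gamma\tau)=\mathbb X_\gamma R_\gamma^{-1}\mathbb J(\tau)R_\gamma$. Both $\mathbb X_\gamma$ and $R_\gamma$ are fixed by $\star$. Therefore $\mathbb X_\gamma$ cancels from the transformation of

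$$({}^\star\mathbb J)^{-1}\,\mathbb J=\overline{\mathbb I^T}\,\mathbb M^{\rm sv}(\sigma)\,\mathbb I,$$

and this series is equivariant. By (4.6), it takes values in $\mathbb M^{\rm sv}(z)\,\mathcal U$. Since $\mathbb M^{\rm sv}(z)$ commutes with $L$, the first assertion follows.

For the normalisation, note that (4.7) implies ${}^\star\Theta=\mathbb M^{\rm sv}(\sigma)\circ\Theta$. So $\mathbb M^{\rm sv}(\sigma)$ is independent of all choices. Solving degree by degree, it factorises uniquely as

$$\mathbb M^{\rm sv}(\sigma)=e^{y_0}e^{y_1},$$

where $y_0$ and $y_1$ are derivations of positive degree, $y_0$ is $L$-invariant, and $y_1$ has no invariant component. The same factorisation exists inside $\mathcal U$. Applying it to $\mathbb M^{\rm sv}(z)^{-1}\mathbb M^{\rm sv}(\sigma)\in\mathcal U$ and using uniqueness, we see that $e^{-y_0}\mathbb M^{\rm sv}(z)$ is an invariant element of $\mathcal U$. The normalised series is

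$$\mathbb I^{\rm can}(\tau)=e^{-y_0}\,\overline{\mathbb I(\tau)^T}\,\mathbb M^{\rm sv}(\sigma)\,\mathbb I(\tau).\tag{4.8}$$

It remains to identify the constants. The elements $\log\Theta^0(\ell)$ are Tate-rational and generate $\mathfrak p$. So $b$, $2\pi i\,a$ and the $2\pi i\,t_\alpha$ are rational Lie series in them. Applying $\mathbb M(\sigma)^{-1}$ replaces $\Theta^0$ by $\Theta$, whose coefficients lie in $\mathcal Z_N$ by (3.8). Thus

$$\mathbb M(\sigma)^{\pm1}\ \text{has coefficients in }\mathcal Z_N.\tag{4.9}$$

The same then holds for $\mathbb M^{\rm sv}(\sigma)$. It also holds for $y_0$, whose coefficients are rational polynomials in those of $\mathbb M^{\rm sv}(\sigma)$. ∎

### 4.5 Example: the leading terms of zeta generators

For a generator $\xi_i$ of weight $n$, let $l(v)$ be the coefficient of the letter $f_i$ in the motivic $\mathrm{Li}_n(e^{2\pi iv})$. The coefficient of $e_0^{n-1}e_\zeta$ in $Z_0$ is $-\mathrm{Li}_n(\zeta^{-1})$. So its coefficient in $Q_0$ is $-l(-v)$, where $\zeta=e^{2\pi iv}$. We claim that

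$$\sigma_i=-\frac1{(n-1)!}\sum_v l(v)\,\epsilon^{(n-1)}_{n+1|(0,v)}+(\text{terms of }b\text{-degree}\geq2).\tag{4.10}$$

This is the full-level analogue of Hopper's depth-one formula [14].

For $n\geq2$, Theorem 1 shows that the part of $b$-degree 1 is $\sum_\alpha c_\alpha\epsilon^{(n-1)}_{n+1|\alpha}$, where we may take $c_{-\alpha}=(-1)^{n+1}c_\alpha$. It sends $a$ to $(n-1)!\sum_\alpha c_\alpha\,\mathrm{ad}_a^nt_{-\alpha}$. Comparison with $\sigma_i(e_0^{(0)})=[e_0,Q_0]^{(0)}$ gives (4.10).

For $n=1$, the coefficients of the transports are logarithms, and

$$Q_0=Q_\infty=-\sum_vl(v)\,e_{\zeta},\qquad Q_{\zeta'}=Q_0+\sum_vl(v)\,e_{\zeta\zeta'}.$$

Then $H_r=Q_0^{(0)}-Q_0^{(r)}$, and (4.3) gives (4.10) with no remainder.

For $N=2$ and $n\geq3$, we have $l(0)=1$ and $l(\frac12)=2^{1-n}-1$. For $n=1$, we have $l(0)=0$ and $l(\frac12)=-1$, so

$$\sigma_1=\epsilon_{2|(0,1/2)},\qquad z_1=\tfrac13\sum_{\alpha\neq0}\epsilon_{2|\alpha}.$$

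In the notation of [1], these results read $\sigma_1^{\rm g}=-\frac13(\tilde\epsilon_{2|3}+\tilde\epsilon_{2|4})$ and $\sigma_n^{[1]}=-r_n\,\epsilon_{n+1|2}^{(n-1)}/(n-1)!$. They agree with the expressions obtained by a different method in section 5.2.5 of that paper.

## 5 From multiple modular values to cyclotomic MZVs

Let $\mathfrak s$ be the complex Lie algebra of all derivations $\hat\xi$. We first show that the $S$-cocycle detects each of them.

**Lemma 10.** *The lowest-degree term of a non-zero $\sigma\in\mathfrak s$ does not commute with $R_S$.*

*Proof.* Suppose that it does. By (2.11), it also commutes with $\epsilon_0$ and $\theta_T$, and hence with $R_T$. The $R_\gamma$ are Zariski dense in $L$, so it is an $L$-invariant $z$ of some bidegree $(n,n)$. Replacing $\sigma$ by its part of $a$-degree $n$, we may assume that $\sigma=\hat\xi$ with $\xi$ of weight $n$.

By (M2), $Q_0$ is non-zero and is not a multiple of $e_0$ or $e_1$. Let $Q'$ be its part of lowest degree $d\leq n$ in the letters $e_\zeta$. The lowest-degree term of $\sigma(e_0^{(0)})=[e_0,Q_0]^{(0)}$ is

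$$\big[a,\,Q'(a,t_{(0,v)})\big]\neq0,$$

and it has degree $n+d+1$. Since $\sigma$ starts in degree $2n$, we must have $d=n$. So $Q_0$ involves only the $e_\zeta$, and $z(a)=[a,Q_0(t_{(0,v)})]$.

Invariance under $\theta_S$ now gives $Q_0(t_{(0,v)})=Q_0(t_{(v,0)})$ in the free Lie algebra on the $t_\alpha$. The two sets of letters share only $t_0$. Hence $Q_0$ is a multiple of $e_1$, a contradiction. ∎

*Proof of Theorem 4.* Let $\mathcal R$ be the $\mathbb Q[(2\pi i)^{\pm1}]$-algebra generated by the coefficients of $\mathbb S$. Equations (2.13) and (4.9) give $\mathcal R\subset\mathcal Z_N$.

For the converse, we show that $\hat m=\mathbb M(\sigma)^{-1}$ has coefficients in $\mathcal R$. Assume inductively that $\hat m=Ye^{y}$, where $Y\in\exp\mathfrak s$ has coefficients in $\mathcal R$ and $y\in\mathfrak s$ has no terms of degree below $d$. Put $\Phi^0=\mathbb X_SR_S^{-1}$, so that $\Phi_S=\hat m\,\Phi^0\,\hat m^{-1}$. Then

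$$Y^{-1}\Phi_SY(\Phi^0)^{-1}=e^y\Phi^0e^{-y}(\Phi^0)^{-1}=1+\big(y_d-R_S^{-1}y_dR_S\big)+\ldots,$$

where $y_d$ is the part of $y$ of degree $d$ and the omitted terms have higher degree. The left side has coefficients in $\mathcal R$.

By Lemma 10, the map $y_d\mapsto y_d-R_S^{-1}y_dR_S$ is injective on the finite-dimensional space of possible $y_d$. In Tate-rational bases it is a rational matrix, so it has a rational left inverse. Hence $y_d$ has coordinates in $\mathcal R$. It therefore lifts to some $y'\in\mathfrak s$ with coefficients in $\mathcal R$ and no terms of degree below $d$. Replacing $Y$ by $Ye^{y'}$ completes the induction.

By (4.7), $\Theta=\hat m\circ\Theta^0$ has coefficients in $\mathcal R$. One of its values is $\iota(Z_0e^{2\pi ie_0}Z_0^{-1})$. Since $\iota$ is injective, graded and rational, $Z_0e_0Z_0^{-1}$ has coefficients in $\mathcal R$.

The kernel of $\mathrm{ad}_{e_0}$ on $\mathfrak f$ is $\mathbb Ce_0$, and $\log Z_0$ has no term linear in $e_0$. We can therefore solve for $\log Z_0$ weight by weight, with coefficients in $\mathcal R$. This gives $\mathcal Z_N\subset\mathcal R$. The last assertion of the theorem follows from the shuffle product of multiple modular values. ∎

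## 6 Extensions to larger congruence subgroups

Let $\Gamma\supset\Gamma(N)$. Section 7 of [1] passes to $\Gamma$ by discarding the torsion points that $\Gamma$ moves, and notes that this can lose Eisenstein series when $N>2$. We take coinvariants instead.

Let $\mathfrak u_\Gamma$ be the quotient of $\mathfrak u$ by the closed ideal generated by all $\theta_\gamma^{-1}y\theta_\gamma-y$, with $y\in\mathfrak u$ and $\gamma\in\Gamma$. This ideal is stable under $\mathrm{SL}_2$ and under the $z_i$, because they commute with the $\theta_\gamma$. So the zeta generators act on $\mathfrak u_\Gamma$.

**Corollary 11.** *The image $\mathbb I^{\rm eqv}_\Gamma$ of (2.14), or of (4.8), in $\exp\mathfrak u_\Gamma$ satisfies*

$$\mathbb I^{\rm eqv}_\Gamma(\gamma\tau)=U_\gamma^{-1}\,\mathbb I^{\rm eqv}_\Gamma(\tau)\,U_\gamma\qquad\text{for all }\gamma\in\Gamma.$$

*For every $k\geq2$, the coefficients of the image of $E_k$ span exactly $\mathcal E_k(\Gamma)$.*

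*Proof.* The first claim follows from Theorem 3, since $\theta_\gamma$ acts trivially on $\mathfrak u_\Gamma$.

For the second, consider the map $W_k^*\to\mathcal E_k(\Gamma(N))$ given by $\nu\mapsto\nu(E_k)$. It is injective by the definition of $W_k$. It is surjective because $E_k(b)=\sum'_\alpha f^{(k)}_{-\alpha}\,t_{k+1|\alpha}$. By (2.3), it identifies the $\Gamma$-invariant functionals with $\mathcal E_k(\Gamma)$.

Commutators in $\mathfrak u$ have $a$-degree at least 2. So the image of $W_k$ in $\mathfrak u_\Gamma$ is its space of $\Gamma$-coinvariants, whose dual is the space of invariant functionals. ∎

## 7 Conclusion and outlook

We have defined zeta generators for every level and proved the factorisation of the modular cocycles of iterated Eisenstein integrals. This establishes the equivariance of the level-2 series of [1] in all degrees and provides its analogue for every congruence subgroup. The generators (4.3) satisfy all the conditions on which the recursion in section 5 of [1] is based. They are computed from the genus-0 associator alone, without numerical values of multiple modular values.

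As in [1], the generating series contains only those combinations of iterated integrals that survive the relations in $\mathfrak u$. We have not determined these relations or their expected link with cusp forms, nor proved the closed depth-two formula conjectured in [1]. A natural next step is to apply (4.3) to the matrix representations arising from Feynman integrals, and to the coaction proposed for them in [2].

## A The $f$-alphabet at level 2

We check that every $f$-alphabet isomorphism $\rho$ of [1] corresponds to a choice of $m$ and $\xi_i$ in section 2.5.

The motivic periods of mixed Tate motives over $\mathbb Z[1/2]$ are the functions on the torsor of isomorphisms between the Betti and de Rham fibre functors. By Deligne's theorem [16], they are generated by the motivic MZVs of level 2 and $(2\pi i)^{\pm1}$. So $\rho$ extends to an isomorphism of this ring with

$$\mathbb Q\langle f_1,f_3,\ldots\rangle\otimes\mathbb Q[(2\pi i)^{\pm1}],$$

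compatible with the grading and the coaction.

This identifies the functions on $U^{\rm mot}$ with the shuffle algebra on the $f_i$. It thereby fixes free generators $\xi_1,\xi_3,\ldots$ through

$$h^{-1}=\sum(f_{i_1}\cdots f_{i_r})(h)\;\xi_{i_1}\cdots\xi_{i_r}.$$

Since $(hm)^{-1}=m^{-1}h^{-1}$, the coaction is deconcatenation with the de Rham factor on the right, as in [1].

Sending all non-empty words to 0 and $2\pi i$ to 1 defines a rational point of the torsor. The comparison isomorphism is obtained from this point by rescaling weight $n$ by $(2\pi i)^n$ and then acting with a period point $m$. The numbers $c_{i_1\ldots i_r}$ in (2.12) are then the periods of $\rho^{-1}(f_{i_1}\cdots f_{i_r})$, which are real. Thus $\mathbb M(\sigma)$ and $\mathbb M^{\rm sv}(\sigma)$ are the series of [1].

Moreover, for $\xi=\xi_n$, the element $Q_p$ is the coefficient of $f_n$ in the motivic transport from $p$ to 1. Hence $Q_0$ and $Q_{-1}$ are the Lie polynomials called $Q_n$ and $R_n$ in appendix D of [1], where the letters $\mathrm e_p$ equal our $-e_p$.

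## B The flatness condition

Flatness is due to Calaque and Gonzalez [12]. We give a short derivation of (3.2) and (3.3) in our conventions.

For $\beta=(u,v)$, equation (2.2) gives

$$F_\alpha(z+\omega_\beta)-\frac1\eta=e^{-2\pi iu\eta}\Big(F_{\alpha-\beta}(z)-\frac1\eta\Big)+\frac{e^{-2\pi iu\eta}-1}{\eta}.$$

Apply this identity and its $\eta$-derivative to $t_\alpha$, and sum over $\alpha$. Equations (3.2) then follow from

$$\sum_\alpha t_\alpha=2\pi i\,\eta\,a,\qquad e^{-ub}\,\mathbb L(e^{ub})=\frac{1-e^{-ux}}{x}\,2\pi i\,a.$$

The first equation of (3.3) is the heat equation in (2.2).

For the second, put $Y(z)=\mathbb LK+[\Delta,K]$. The derivation $\mathbb L$ commutes with the substitutions $t_\alpha\mapsto t_{\alpha+\beta}$, so

$$g_\beta\,\mathbb L\,g_\beta^{-1}=\mathbb L+\mathrm{ad}\big(e^{-ub}\,\mathbb L(e^{ub})\big).$$

With (3.2), this gives $Y(z+\omega_\beta)=g_\beta Y(z)$. At $z=0$, the function $Y$ has at most a simple pole, with residue $\mathbb Dt_0=0$. Hence $Y$ is entire, and

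$$Y(z+1)=Y(z),\qquad Y(z+\tau)=e^{-x}Y(z).$$

Suppose that $Y\neq0$, and let $Y_d$ be its non-zero part of lowest degree. It is entire and elliptic, hence constant. The next part satisfies $Y_{d+1}(z+\tau)-Y_{d+1}(z)=-xY_d$, so its derivative is elliptic and therefore constant. Being 1-periodic, $Y_{d+1}$ is itself constant, which gives $xY_d=0$. Since $Y_d$ has $a$-degree 2, this forces $Y_d=0$, a contradiction. Thus $Y=0$.
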